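# Faster decay and a Liouville theorem for axisymmetric steady Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** For axisymmetric D-solutions of the steady Navier–Stokes equations in $\mathbb R^3$, we raise the a priori vorticity decay exponents of Carrillo, Pan and Zhang from $5/4$ and $9/8$ to $13/10$ and $23/20$, up to logarithms. We also remove the logarithm from the velocity bound. Finally, we prove that an axisymmetric solution vanishes if its vorticity is $O(|x|^{-\beta})$ for some $\beta>39/25$. The previous threshold was $5/3$.

## 1. Introduction

We consider smooth solutions of
$$-\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\mathbb R^3,\qquad \lim_{|x|\to\infty}u=0.\tag{1.1}$$
A solution with $\nabla u\in L^2$ is a *D-solution*; it then lies in $L^6$. Whether every D-solution vanishes is open even for axisymmetric fields $u=u^re_r+u^\theta e_\theta+u^ze_z$, whose components depend only on $(r,z)$. We write $\omega=\operatorname{curl}u$.

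### A priori decay

Carrillo, Pan and Zhang [3, Theorem 1.1] studied axisymmetric solutions satisfying
$$\sup_{R\ge1}\int_{\{R\le r\le 2R\}}\big(|\nabla u|^2+|u|^6\big)\,dx\le M<\infty .\tag{1.2}$$
This class contains all axisymmetric D-solutions. To our knowledge, the best previous bounds are as follows.

| Quantity | Bound | Source |
|---|---|---|
| $u$ | $r^{-1/2}(\log r)^{1/2}$ | Choe–Jin [4], Weng [15]; see also [3] |
| $\omega^\theta$ | $r^{-5/4}(\log r)^{3/4}$ | Carrillo–Pan–Zhang [3] |
| $\nabla u^r,\nabla u^z$ | $r^{-5/4}(\log r)^{5/4}$ | Wang–Yang [14] |
| $\omega^r,\omega^z$ | $r^{-9/8}(\log r)^{9/8}$ | Wang–Yang [14] |

The 2026 results of [14] improve the logarithms in [3] and keep the powers of $r$. We improve all four bounds under the same hypothesis, the last three by a power of $r$.

**Theorem 1.** *Let $u$ be a smooth axisymmetric solution of (1.1) satisfying (1.2). After adding a constant to $p$, we have for all $r\ge4$ and $z\in\mathbb R$, with $C=C(M)$,*
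$$|u|^2+|p|\le Cr^{-1},\tag{1.3}$$
$$|\omega^\theta|\le Cr^{-13/10}(\log r)^3,\qquad |\nabla u^r|+|\nabla u^z|\le Cr^{-13/10}(\log r)^4,\tag{1.4}$$
$$|\omega^r|+|\omega^z|\le Cr^{-23/20}(\log r)^{5/2}.\tag{1.5}$$
*If $u$ is a D-solution, then $|u|^2+|p|=o(r^{-1})$ as $r\to\infty$, uniformly in $z$.*

### Vanishing

Kozono, Terasawa and Wakasugi [8] proved that $\omega=o(|x|^{-5/3})$ forces $u=0$. Llerena [10, Corollary 1] recently showed that a uniform bound on $\|\omega\|_{L^{9/5}(R<|x|<2R)}$ suffices; see also Wu [16]. These results need no symmetry. They cover $\omega=O(|x|^{-5/3})$, and also $\int|x|^{\gamma}|\omega|^2<\infty$ for $\gamma\ge1/3$.

For axisymmetric flows, Wang [13] and Zhao [17] require $|\omega|\le Cr^{-\beta}$ with $\beta>5/3$. Wang and Yang [14] reach $r^{-5/3}(\log r)^{-a}$ with $a>1/3$, without symmetry. All these criteria share the critical exponent $5/3$. We go below it.

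**Theorem 2.** *Let $u$ be a smooth axisymmetric solution of (1.1). If*
$$\int_{\mathbb R^3}|x|^\gamma|\omega|^2\,dx<\infty\quad\text{for some }\gamma>\tfrac3{25},$$
*then $u\equiv0$. In particular, $u\equiv 0$ if $\omega=O(|x|^{-\beta})$ for some $\beta>39/25$.*

The swirl is arbitrary in both theorems. Theorem 2 assumes decay in $|x|$, so it does not contain the criteria that assume decay in $r$ alone. The full axisymmetric Liouville problem is the case $\gamma=0$, which we do not settle.

### Method and standard tools

As in [3], we rescale to a planar problem. Estimate (1.3) combines two familiar facts: the Jacobian structure of the pressure equation, and the maximum principle for the head pressure (compare [6, 9]).

The main new step is Proposition 7. Where $\omega^\theta$ is very large, we show that all points outside a set of small area are enclosed by closed streamlines. The swirl is nearly constant inside these curves, so it cannot sustain the vorticity. This is a quantitative use of the Prandtl–Batchelor idea [1]. The initial choice of a good circle follows Gilbarg and Weinberger [6]. For Theorem 2, we localize the energy identity to a tube defined by the stream function.

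Besides standard Sobolev and elliptic estimates [5], we use the following facts.

* **(F1)** A smooth steady Navier–Stokes solution in the unit ball with $|u|\le K$ satisfies $|\nabla^ku(0)|\le C(k,K)$. This follows from the interior Stokes estimates of [12].
* **(F2)** (Wente's inequality; see [2].) If $\Delta g=\det\nabla b$ in a planar disc and $g=0$ on its boundary, then $\|g\|_\infty+\|\nabla g\|_2\le C\|\nabla b\|_2^2$.
* **(F3)** Second-order Riesz transforms have norm at most $Cm$ on $L^m$ for $m\ge2$. They are bounded on $L^2(\mathbb R^3,|x|^\gamma dx)$ for $|\gamma|<3$ [11].
* **(F4)** (Leray's inequality [7].) If $g\in H^1_0(\{y\in\mathbb R^2:|y|<\rho\})$, then $\int g^2\,(|y|\log(\rho/|y|))^{-2}\le4\int|\nabla g|^2$.

## 2. Velocity and pressure

Assume the hypotheses of Theorem 1. Since $\nabla p$ is axisymmetric and $p$ is single-valued, $p=p(r,z)$. For $R\ge2$ and $z_0\in\mathbb R$, put
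$$v(r,z)=R^{1/2}u(Rr,z_0+Rz),\qquad q(r,z)=Rp(Rr,z_0+Rz),\qquad \nu=R^{-1/2}.$$
Then $(v,q)$ solves the steady Navier–Stokes equations with viscosity $\nu$.

For rescaled quantities, $\nabla$, $\operatorname{div}$ and $\Delta$ denote the **planar** operators in $(r,z)$, and integrals are taken with respect to $dr\,dz$. Let $b=(v^r,v^z)$, and let $D_\rho$ be the disc of radius $\rho$ about $(1,0)$.

Let $T$ be the solid torus generated by the disc of radius $R/2$ about $(R,z_0)$. Set
$$E=E(R,z_0)=\|\nabla u\|_{L^2(T)}+\|u\|_{L^6(T)}.$$
Both norms are invariant under the rescaling, so
$$\|v\|_{H^1(D_{1/2})}\le CE,\qquad E\le C(M).\tag{2.1}$$

**Lemma 3.** *With an absolute constant $C$, we have $\operatorname{osc}_{D_{1/4}}q\le C(E^2+\nu^2)$.*

*Proof.* In the momentum equation, the nonlinear terms are $O(E^2)$ in $L^{3/2}(D_{1/2})\subset H^{-1}(D_{1/2})$. The viscous terms are $O(\nu E)$ in $H^{-1}$. If $\bar q$ is the mean of $q$, it follows that
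$$\|q-\bar q\|_{L^2(D_{1/2})}\le C\|\nabla q\|_{H^{-1}}\le C(E^2+\nu^2).$$
The pressure equation reads
$$(\Delta+r^{-1}\partial_r)q=2\det\nabla b+r^{-1}\partial_r(v^\theta)^2-2r^{-2}(v^r)^2 .$$
Solve $\Delta q_1=2\det\nabla b$ in $D_{1/2}$ with zero boundary values. By (F2), $\|q_1\|_\infty+\|\nabla q_1\|_2\le CE^2$. Hence $q_2=q-\bar q-q_1$ satisfies
$$\|q_2\|_2+\|(\Delta+r^{-1}\partial_r)q_2\|_{3/2}\le C(E^2+\nu^2).$$
The interior $W^{2,3/2}$ estimate and the planar embedding $W^{2,3/2}\subset L^\infty$ finish the proof. ∎

**Proposition 4.** *After adding a constant to $p$, we have for $r\ge2$*
$$|u(r,z)|^2\le-2p(r,z)\le C\Big(r^{-1}\sup_{R\ge r}E(R,z)^2+r^{-2}\Big).\tag{2.2}$$

*Proof.* By Lemma 3, the oscillation of $p$ on the disc of radius $R/4$ about $(R,z)$ is at most $C(E(R,z)^2R^{-1}+R^{-2})$. Summing over $R=(5/4)^jr$ shows that $p(r,z)$ has a limit as $r\to\infty$. The limit is independent of $z$, because these discs contain $(R,z')$ for any fixed $z'$ once $R$ is large. Normalize it to be zero. The same sum then bounds $|p|$ by the right side of (2.2).

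By (F1), all derivatives of $u$ are bounded. Since $u\to0$, interpolation shows that they tend to zero at infinity, and hence so does $\nabla p$. Together with $|p|\le C/r$, this gives $p\to0$ as $|x|\to\infty$.

The head pressure $\Phi=p+|u|^2/2$ therefore tends to zero. In $\mathbb R^3$ it satisfies $\Delta\Phi-u\cdot\nabla\Phi=|\omega|^2\ge0$. The maximum principle gives $\Phi\le0$. ∎

This proves (1.3). For a D-solution, $E(R,z)\to0$ as $R\to\infty$ uniformly in $z$, which gives the last assertion of Theorem 1.

## 3. Estimates for the rescaled flow

In Sections 3 and 4, constants depend only on $M$. For $R\ge4$, estimates (2.1) and (1.3), together with (F1) applied at length scale $\nu/10$, give
$$\|v\|_{L^\infty(D_{1/2})}+\|v\|_{H^1(D_{1/2})}\le C,\qquad |\nabla^kv|\le C\nu^{-k}\ \text{ in }D_{2/5}\quad(k=1,2).\tag{3.1}$$
From now on $\nu$ is small, that is, $R\ge R_0(M)\ge 8$. Set
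$$\lambda=\log(1/\nu),\qquad S=1+\|\nabla b\|_{L^\infty(D_{1/3})}.$$

Let $\Gamma=rv^\theta$ and $\Omega=(\partial_zv^r-\partial_rv^z)/r$. Define the stream function $\psi$ by $rb=(\partial_z\psi,-\partial_r\psi)$. Then $\operatorname{div}(rb)=0$ and
$$\operatorname{div}(r^{-1}\nabla\psi)=r\Omega,\tag{3.2}$$
$$rb\cdot\nabla\Gamma=\nu\operatorname{div}(r\nabla\Gamma)-2\nu\partial_r\Gamma,\tag{3.3}$$
$$rb\cdot\nabla\Omega=\nu\operatorname{div}(r\nabla\Omega)+2\nu\partial_r\Omega+r^{-3}\partial_z(\Gamma^2).\tag{3.4}$$

**Lemma 5.** *We have*
$$\|\nabla\Omega\|^2_{L^2(D_{1/3})}\le C/\nu,\tag{3.5}$$
$$\|b\cdot\nabla\Omega\|^2_{L^2(D_{1/4})}\le CS,\qquad\|b\cdot\nabla\Gamma\|^2_{L^2(D_{1/4})}\le C\nu S,\tag{3.6}$$
$$|\nabla\Gamma(1,0)|\le C(\lambda S/\nu)^{1/2},\qquad|\nabla b(1,0)|\le C\lambda\big(1+\|\Omega\|_{L^\infty(D_{1/8})}\big).\tag{3.7}$$

*Proof.* Test (3.4) with $\phi^2\Omega$, where $\phi$ is a cutoff between $D_{1/3}$ and $D_{1/2}$. Since $b,\Gamma$ are bounded and $\Omega,\nabla\Gamma$ are bounded in $L^2$, we obtain (3.5).

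Next suppose $b\cdot\nabla f=\nu\Delta f+g$. Differentiate and test with $\phi^2\nabla f$, where $\phi$ is now a cutoff between $D_{1/4}$ and $D_{1/3}$. This gives
$$\nu\|\nabla^2f\|^2_{L^2(D_{1/4})}\le CS\|\nabla f\|^2_{L^2(D_{1/3})}+C\nu^{-1}\|g\|^2_{L^2(D_{1/3})}.$$
For $f=\Gamma$ we have $\|g\|_2\le C\nu$, so $\|\nabla^2\Gamma\|_2^2\le CS/\nu$. For $f=\Omega$ we have $\|g\|_2\le C$, so $\|\nabla^2\Omega\|_2^2\le CS/\nu^2$. Substituting these bounds in the equations proves (3.6).

Finally, if $|\nabla h|\le C\nu^{-2}$, then averaging over $D_{\nu^2}$ and using $\nu^{-4/\lambda}=e^4$ gives
$$|h(1,0)|\le C\big(1+\|h\|_{L^\lambda(D_{1/16})}\big).$$
For $h=\nabla\Gamma$, use the planar Sobolev bound $\|h\|_{L^\lambda}\le C\sqrt\lambda\,\|h\|_{H^1}$. For $h=\nabla b$, apply (F3) to $b$ times a cutoff supported in $D_{1/8}$, noting that $\operatorname{div}b=-v^r/r$ and $\partial_zv^r-\partial_rv^z=r\Omega$. This proves (3.7). ∎

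The next inequality will determine the orientation of closed streamlines.

**Lemma 6.** *Let $\Sigma\subset D_{1/2}$ be a smooth Jordan curve of length $\ell$ on which $\psi$ is constant, and let $n$ be its outer normal. Then*
$$-\int_\Sigma r\Omega\,\partial_n\psi\,ds\le C\ell\int_\Sigma|\nabla\Gamma|\,ds.$$

*Proof.* Let $U$ be the interior of $\Sigma$, and let $Q=q+|v|^2/2$. In three dimensions,
$$\nu\Delta_xQ-v\cdot\nabla_xQ=\nu|\operatorname{curl}v|^2,\qquad\nabla_xQ=v\times\operatorname{curl}v-\nu\operatorname{curl}\operatorname{curl}v.$$
Integrate the first identity over the solid torus generated by $U$. The field $v$ is tangent to its boundary, and $\operatorname{curl}\operatorname{curl}v$ has zero total flux through it. The meridional part of $v\times\operatorname{curl}v$ is $\Omega\nabla\psi+r^{-2}\Gamma\nabla\Gamma$. Hence
$$\int_\Sigma\big(r\Omega\,\partial_n\psi+r^{-1}\Gamma\partial_n\Gamma\big)=\int_U\big(r^3\Omega^2+r^{-1}|\nabla\Gamma|^2\big)\ge r_0^{-2}\int_Ur|\nabla\Gamma|^2,$$
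where $r_0=\max_\Sigma r$. Multiplying (3.3) by $\Gamma$ and integrating over $U$ gives
$$\int_Ur|\nabla\Gamma|^2=\int_\Sigma\big(r\Gamma\partial_n\Gamma-\Gamma^2n_r\big).$$
Therefore
$$-\int_\Sigma r\Omega\,\partial_n\psi\le\int_\Sigma(r^{-1}-rr_0^{-2})\Gamma\partial_n\Gamma+r_0^{-2}\int_\Sigma\Gamma^2n_r .$$
On $\Sigma$ we have $|r^{-1}-rr_0^{-2}|\le C\ell$. Also $\int_\Sigma n_r=0$ and $\operatorname{osc}_\Sigma\Gamma^2\le C\int_\Sigma|\nabla\Gamma|$. The lemma follows. ∎

## 4. The vorticity estimate

**Proposition 7.** $\ \|\Omega\|_{L^\infty(D_{1/8})}\le C\lambda^{7/3}\nu^{-1/3}S^{1/6}$.

*Proof.* By (3.1) and (3.5), there is a disc $D=D_\rho$ with $\frac18<\rho<\frac14$ and $\int_{\partial D}(\Omega^2+\nu|\nabla\Omega|^2)\le C$. One-dimensional interpolation gives $|\Omega|\le C\nu^{-1/4}$ on $\partial D$.

Write $3N=\max_{\overline D}|\Omega|$. We may assume $N\ge\nu^{-1/3}$, so that $|\Omega|<N$ on $\partial D$. By (3.1), $N\le C/\nu$. Reflection in the plane $z=0$ reverses the sign of $\Omega$, so we may assume $\Omega(x_0)=3N$ for some $x_0\in D$.

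**Step 1. Choice of three levels.** For $k\in[N,2N]$, let $A(k)$ be the component of $D\cap\{\Omega>k\}$ containing $x_0$. Then $A(k)\Subset D$ and $\Omega=k$ on $\partial A(k)$. The functions
$$I(k)=\int_{A(k)}|\nabla\Omega|^2,\qquad m(k)=\sup_{A(k)}\psi$$
are nonincreasing. We have $I(N)\le C/\nu$, and $m(N)-m(2N)\le C$ because $|\nabla\psi|\le C$.

The function $(\Omega-2N)1_{A(2N)}$ has Lipschitz constant at most $C\nu^{-2}$ and equals $N\ge1$ at $x_0$. Poincaré's inequality thus gives $I(2N)\ge c\nu^4$.

Let $J$ be the least integer with $2^J\ge\nu^{-11}$, and divide $[N,2N]$ into $J$ equal intervals. Since $I(N)/I(2N)\le C\nu^{-5}$, on one of them $I$ decreases by at most a factor of $2$. Divide that interval into $J+1$ equal parts, and let $a_0,\dots,a_J$ be the successive decrements of $m$. Some $j<J$ satisfies $a_j\le2a_{j+1}+\nu^{10}$. Otherwise $a_0\ge(2^J-1)\nu^{10}$, contradicting $a_0\le C$.

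Let $k_0<k_1<k_2$ be the endpoints of these two consecutive parts, and call their spacing $2\delta$. Put
$$A_i=A(k_i),\qquad I=I(k_0),\qquad d=m(k_0)-\psi,\qquad d_i=\inf_{A_i}d.$$
Then $0\le d\le C$ on $A_0$, $d_1=a_j$ and $d_2=a_j+a_{j+1}$. Thus
$$cN\lambda^{-2}\le\delta\le N,\qquad I\le2I(k_2),\qquad3d_1\le2d_2+\nu^{10}.\tag{4.1}$$

**Step 2. An area bound.** Define
$$B=A_0\cap\{\Omega>k_0+\delta\},\qquad B_t=B\cap\{d<t\},\qquad\mu=\frac I{N\delta^2}.$$
Note that $A_2\Subset A_1\Subset B$, and $\Omega=k_0+\delta$ on $\partial B$.

Let $\eta=\min\{1,(\Omega-k_0)/\delta\}$ on $A_0$, and $\eta=0$ elsewhere. For $t>0$, testing (3.2) with $\eta^2/(d+t)$ gives
$$\int_{A_0}\frac{r\Omega\eta^2}{d+t}+\int_{A_0}\frac{\eta^2|\nabla\psi|^2}{r(d+t)^2}=-2\int_{A_0}\frac{\eta\nabla\eta\cdot\nabla\psi}{r(d+t)}.$$
By Young's inequality, both terms on the left are at most $CI/\delta^2$. Since $\Omega\ge N$ on $A_0$, we obtain
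$$|B_t|\le C\mu t,\qquad\int_{B_t}|\nabla\psi|^2\le Ct^2I/\delta^2.\tag{4.2}$$

**Step 3. Closed streamlines.** On a regular level curve of $d$, the tangential derivative satisfies $|\partial_sf|\,|\nabla\psi|=r|b\cdot\nabla f|$. The coarea formula and (4.2) give
$$\int_0^t\int_{B\cap\{d=h\}}|\partial_sf|\,ds\,dh\le C(\mu t)^{1/2}\|b\cdot\nabla f\|_{L^2(D)}.$$
Similarly, $\int_0^t\int_{B\cap\{d=h\}}g|\nabla\psi|^{-1}\,ds\,dh\le\int_{B_t}g$ for $g\ge0$.

Now use (3.6), Chebyshev's inequality and Sard's theorem. For every $t>0$ there is a regular value $h\in(3t/4,t)$ of $d$ such that $Y=B\cap\{d=h\}$ satisfies
$$\int_Y|\partial_s\Omega|\le C\Big(\frac{\mu S}t\Big)^{1/2},\qquad\int_Y|\partial_s\Gamma|\le C\Big(\frac{\mu\nu S}t\Big)^{1/2},\tag{4.3}$$
$$\int_Y\frac1{|\nabla\psi|}\le C\mu,\qquad\int_Y\frac{|\nabla\Gamma|^2}{|\nabla\psi|}\le\frac Ct.\tag{4.4}$$

Put $\tau=C_0\mu S/\delta^2$, with $C_0\ge1$ large, and suppose $t\ge\tau$. Let $\Sigma$ be a component of $Y$ that meets $A_1$. By (4.3), $\operatorname{osc}_\Sigma\Omega\le\delta/2$, so $\Omega\ge k_0+3\delta/2$ on $\Sigma$. Thus $\Sigma$ stays away from $\partial B$. It is therefore compact, and hence a smooth Jordan curve.

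We claim that $\partial_n\psi>0$ on $\Sigma$. Otherwise $\partial_n\psi=-|\nabla\psi|$ on all of $\Sigma$. Let $P=\int_\Sigma|\nabla\psi|>0$. Lemma 6, the Cauchy–Schwarz inequality and (4.4) give
$$NP\le C\ell\int_\Sigma|\nabla\Gamma|\le C(P\mu)^{1/2}(P/t)^{1/2}.$$
Then $N^2\le C\mu/\tau\le CN^2/C_0$, which is false for large $C_0$. We fix such a $C_0$. The claim follows, and it shows that near $\Sigma$ the set $\{d>h\}$ lies inside $\Sigma$.

**Step 4. The swirl takes few values where $d$ is large.** Set $t_0=\max\{4\tau,d_2\}$. We have $\tau\ge I/N^5\ge c\nu^9\ge\nu^{10}$, so (4.1) gives $d_1\le3t_0/4$. Moreover,
$$|A_2\cap\{d<t_0\}|\le C\mu\tau.\tag{4.5}$$
Indeed, either $t_0=4\tau$ and (4.2) applies, or $t_0=d_2$ and the set is empty.

Let $t\ge t_0$, and take $h$ from Step 3, so that $d_1<h<t$. Consider $x\in A_1$ with $d(x)\ge t$. Join $x$ by a path in $A_1$ to a point where $d<h$. The first point of the path with $d=h$ lies on one of the Jordan curves $\Sigma$ of Step 3. Before that point the path lies in $\{d>h\}$, so it approaches $\Sigma$ from inside without having crossed it. Hence $x$ lies inside $\Sigma$.

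By the maximum principle for (3.3), $\Gamma(x)$ belongs to the interval $\Gamma(\Sigma)$. The total length of these intervals is at most $\int_Y|\partial_s\Gamma|$. Consequently, the compact sets
$$V(t)=\Gamma\big(\overline{A_2}\cap\{d\ge t\}\big)\subset\mathbb R$$
have Lebesgue measure
$$|V(t)|\le C(\mu\nu S/t)^{1/2}\qquad(t\ge t_0).\tag{4.6}$$

**Step 5. The vorticity balance.** Test (3.4) with $w=(\Omega-k_2)1_{A_2}$, which satisfies $0\le w\le2N$. The transport term and the term $2\nu\partial_r\Omega$ integrate to zero. By (4.1),
$$c\nu I\le\nu\int r|\nabla w|^2=\int r^{-3}w\,\partial_z(\Gamma^2).\tag{4.7}$$

For $i\ge0$ put $t_i=2^it_0$ and $V_i=V(t_i)$, and let $V_{-1}=\mathbb R$. These sets decrease. They are empty for $i\ge C\lambda$, since $t_0\ge\nu^{10}$ and $d\le C$. Define the locally Lipschitz functions
$$G_i(y)=\int_0^y2\xi\,1_{V_i\setminus V_{i+1}}(\xi)\,d\xi\qquad(i\ge-1).$$
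Then $\Gamma^2=\sum_iG_i(\Gamma)$. By the chain rule, $\nabla[G_i(\Gamma)]=0$ almost everywhere on $A_2\cap\{d\ge t_{i+1}\}$.

For $i=-1$, estimate (4.5) and $\|\nabla\Gamma\|_2\le C$ give
$$\Big|\int r^{-3}w\,\partial_z[G_{-1}(\Gamma)]\Big|\le CN(\mu\tau)^{1/2}\le C\mu S^{1/2}N/\delta .$$

For $i\ge0$, let $\zeta_i=\zeta(d/t_i)$, where $\zeta$ is a smooth cutoff equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$. By (4.2),
$$\|\nabla(w\zeta_i)\|_1\le C|B_{4t_i}|^{1/2}\Big(I^{1/2}+\frac N{t_i}\|\nabla\psi\|_{L^2(B_{4t_i})}\Big)\le C(\mu t_iI)^{1/2}N/\delta.$$
By (4.6) and the boundedness of $\Gamma$, we have $|G_i|\le C(\mu\nu S/t_i)^{1/2}$. We may insert $\zeta_i$ in the integral without changing it. Integrating by parts in $z$ then gives
$$\Big|\int r^{-3}w\,\partial_z[G_i(\Gamma)]\Big|=\Big|\int r^{-3}G_i(\Gamma)\,\partial_z(w\zeta_i)\Big|\le C(\nu I)^{1/2}\mu S^{1/2}N/\delta.$$

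Since $\nu I\le C$, summing these at most $C\lambda$ terms in (4.7) yields
$$\nu I\le C\lambda\mu S^{1/2}N/\delta=C\lambda S^{1/2}I/\delta^3 .$$
As $I>0$, we get $\delta^3\le C\lambda S^{1/2}/\nu$. Finally $N\le C\lambda^2\delta$ by (4.1), which proves the proposition. ∎

**Proof of (1.4) and (1.5).** Define
$$\sigma(R)=1+R^{3/2}\sup_z\big(|\nabla u^r|+|\nabla u^z|\big)(R,z).$$
By (3.1), $\sigma(R)\le CR^{1/2}$ for $R\ge4$. For $R\ge R_0$, Proposition 7 and (3.7) give
$$\sigma(R)\le CR^{1/6}(\log R)^{10/3}\sup_{2R/3\le R'\le4R/3}\sigma(R')^{1/6}.$$
Put
$$K(X)=1+\sup_{4\le R\le X}\frac{\sigma(R)}{R^{1/5}(\log R)^4}.$$
Since $\frac16+\frac1{30}=\frac15$ and $\frac{10}3+\frac46=4$, we have $K(X)\le C_1K(2X)^{1/6}$ for some $C_1\ge1$. Also $K(X)\le CX$. Iterating gives
$$K(X)\le C_1^{6/5}(C2^jX)^{6^{-j}}\longrightarrow C_1^{6/5}\qquad(j\to\infty).$$

Thus $S\le CR^{1/5}(\log R)^4$. Proposition 7 and (3.7) now give
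$$|\Omega(1,0)|\le CR^{1/5}(\log R)^3,\qquad|\nabla\Gamma(1,0)|\le CR^{7/20}(\log R)^{5/2}.$$
At the point $(R,z_0)$ we have $|\omega^\theta|=R^{-3/2}|\Omega(1,0)|$ and $|(\omega^r,\omega^z)|=R^{-3/2}|\nabla\Gamma(1,0)|$. Together with the bound on $\sigma$, this proves (1.4) and (1.5) for $r\ge R_0$. The range $4\le r\le R_0$ is covered by (3.1). Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

In this section we use the original variables, and all operators and integrals are three-dimensional. Write $b=u^re_r+u^ze_z$ and $\Gamma=ru^\theta$. Constants may depend on $u$ and $\gamma$. After decreasing $\gamma$, we may assume $\frac3{25}<\gamma<\frac15$. Put $\kappa=\gamma-\frac3{25}>0$.

**Step 1. Preliminary bounds.** Since $\omega\in L^2$, its Biot–Savart field lies in $L^6$. The difference between this field and $u$ is harmonic, and it vanishes by the mean value property. Thus $u$ is a D-solution, and (F3) gives $\int|x|^\gamma|\nabla u|^2<\infty$. By the Sobolev inequality outside a ball,
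$$\|\nabla u\|_{L^2(|x|>\rho)}+\|u\|_{L^6(|x|>\rho)}\le C\rho^{-\gamma/2}.\tag{5.1}$$
The tori entering (2.2) at a point $x$ lie outside the ball of radius $|x|/2$. Since $u$ is also bounded,
$$r|u(x)|\le C\big(1+r^{1/2}(1+|x|)^{-\gamma/2}\big).\tag{5.2}$$

The stream function
$$\psi=-r^2\int_0^1u^z(sx_1,sx_2,z)\,s\,ds$$
satisfies $\partial_z\psi=ru^r$ and $\partial_r\psi=-ru^z$. The function $\psi/r^2$ is smooth and bounded, and Minkowski's inequality gives $\|\psi/r^2\|_6\le C\|u\|_6$.

**Step 2. A tube defined by the stream function.** For large $Z$, set
$$R=Z^{23/25},\qquad\Psi=Z^{28/25},\qquad\mathcal C=\{r\le2R,\ |z|\le2Z\},\qquad\mathcal T=\{|\psi|\le2\Psi\}.$$
Let $F$ be Lipschitz, with $F(s)=s$ for $|s|\le\Psi$, $|F|\le C\Psi$ and $|F'|\le C$. The field $\mathbf A_F=-F(\psi)e_\theta/r$ is smooth near the axis and satisfies
$$\operatorname{curl}\mathbf A_F=F'(\psi)b,\qquad|\mathbf A_F|\le\frac{C\Psi}{1+r},\qquad|\nabla\mathbf A_F|+\frac{|\mathbf A_F|}r\le C\Big(|u|+\frac{|\psi|}{r^2}\Big).\tag{5.3}$$

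Let $\mathcal S_1=\{|x|<2\}$, and $\mathcal S_\rho=\{\rho\le|x|<2\rho\}$ for $\rho=2,4,8,\dots$. Choose a cutoff $\eta\ge0$ equal to $1$ on $\mathcal S_\rho$, with $|\nabla\eta|\le C/\rho$, supported in $\{\rho/2<|x|<4\rho\}$ (in $\{|x|<4\}$ if $\rho=1$). Take $F$ to be the truncation at $\pm2\Psi$. Then
$$\int_{\mathcal T}\eta|b|^2=\int\mathbf A_F\cdot\operatorname{curl}(\eta b).$$
We have $\int_{|x|<4\rho}(1+r)^{-2}\le C\rho\log(2\rho)$, and $\|\operatorname{curl}(\eta b)\|_2\le C\rho^{-\gamma/2}$ by (5.1). Hence, for $\rho\le4Z$,
$$\|b\|_{L^2(\mathcal T\cap\mathcal S_\rho)}\le C\Psi^{1/2}\rho^{(1-\gamma)/4}\log Z.\tag{5.4}$$

**Step 3. The test field.** Now take $F(s)=\Psi F_0(s/\Psi)$, where $F_0\in C_c^\infty(-2,2)$ and $F_0(s)=s$ on $[-1,1]$. Write $\mathbf A=\mathbf A_F$ and $f=F'(\psi)$. Both are supported in $\mathcal T$, and $|\nabla f|\le C\Psi^{-1}r|b|1_{\mathcal T}$.

Choose $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define
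$$\chi=\chi_0(r/R)\chi_0(z/Z),\qquad a=-\int_r^\infty s^{-2}(\partial_r\chi)(s,z)\,ds,\qquad\tilde\chi=\chi-r^2a.$$
These functions are smooth on $\mathbb R^3$ and supported in $\mathcal C$. The functions $f,\chi,\tilde\chi$ are uniformly bounded and tend to $1$ pointwise as $Z\to\infty$. Moreover,
$$|\nabla\chi|+|\nabla\tilde\chi|+R|\nabla^2\chi|\le\frac CR,\qquad|\partial_z\chi|+|\partial_z\tilde\chi|\le\frac CZ1_{\{|z|\ge Z\}}.$$
The choice of $a$ ensures that
$$r^{-2}\nabla\chi-\nabla a=r^{-2}(\partial_z\tilde\chi)e_z.\tag{5.5}$$

The field
$$W=\operatorname{curl}(\chi\mathbf A)+\tilde\chi fu^\theta e_\theta=\chi fb+\nabla\chi\times\mathbf A+\tilde\chi fu^\theta e_\theta$$
is smooth, compactly supported and divergence free. Equation (1.1) can be written $\operatorname{curl}\omega+\nabla\Phi=u\times\omega$, so
$$\int\omega\cdot\operatorname{curl}W=\int(u\times\omega)\cdot W.\tag{5.6}$$
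In cylindrical coordinates,
$$u\times\omega=r^{-1}\omega^\theta\nabla\psi+r^{-2}\Gamma\nabla\Gamma-r^{-1}(b\cdot\nabla\Gamma)e_\theta .$$
Using $b\cdot\nabla\psi=0$ and (5.5), we find
$$(u\times\omega)\cdot W=\frac{\omega^\theta}r\nabla\psi\cdot(\nabla\chi\times\mathbf A)+\frac{\partial_z\tilde\chi}{r^2}\,\Gamma\nabla\Gamma\cdot(e_z\times\mathbf A)+\frac12\nabla(\Gamma^2)\cdot\operatorname{curl}(a\mathbf A).$$
The last term integrates to zero. For the other two, note that $|\nabla\psi|=r|b|$ and $r^{-2}|\Gamma\nabla\Gamma|\le|u||\omega|$.

Expanding $\operatorname{curl}W$ in (5.6) and using (5.3), we obtain
$$\Big|\int f\big(\chi|\omega^\theta|^2+\tilde\chi(|\omega^r|^2+|\omega^z|^2)\big)\Big|\le C(T_1+T_2+T_3+T_4),\tag{5.7}$$
where
$$T_1=\frac1\Psi\int_{\mathcal C\cap\mathcal T}r|u||b||\omega|,\qquad T_2=\frac\Psi{R^2}\int_{\mathcal C\cap\mathcal T}|b||\omega|,$$
$$T_3=\frac\Psi Z\int_{\mathcal C\cap\{|z|\ge Z\}}\frac{|u||\omega|}{1+r},\qquad T_4=\frac1R\int_{\mathcal C}\Big(|u|+\frac{|\psi|}{r^2}\Big)|\omega|.$$

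**Step 4. The errors tend to zero.** By (5.2), $r|u|\le CR^{1/2}\rho^{-\gamma/2}$ on $\mathcal C\cap\mathcal S_\rho$. Apply (5.1) and (5.4) on each shell and sum over dyadic $\rho\le4Z$. Since $\gamma<1/5$, the largest shells dominate, and
$$T_1\le C\Psi^{-1/2}R^{1/2}Z^{(1-5\gamma)/4}\log Z=CZ^{-5\kappa/4}\log Z,$$
$$T_2\le C\Psi^{3/2}R^{-2}Z^{(1-3\gamma)/4}\log Z=CZ^{-3\kappa/4}\log Z.$$

For $T_3$, take a cutoff $\eta$ equal to $1$ on $\{Z\le|x|\le3Z\}$, supported in $\{Z/2<|x|<4Z\}$, with $|\nabla\eta|\le C/Z$. We have $r\log(4Z/r)\le C(1+r)\log Z$. Applying (F4) to $\eta u$ in each horizontal plane gives
$$\Big\|\frac{\eta u}{1+r}\Big\|_2\le C\log Z\,\|\nabla(\eta u)\|_2\le CZ^{-\gamma/2}\log Z.$$
Thus $T_3\le C\Psi Z^{-1-\gamma}\log Z=CZ^{-\kappa}\log Z$.

Finally, Hölder's inequality with exponents $6,2,3$ gives
$$T_4\le CR^{-1}\big\||x|^{-\gamma/2}\big\|_{L^3(\mathcal C)}\le C(Z/R)^{1/3}Z^{-\gamma/2}=CZ^{2/75-\gamma/2}.$$

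All four terms tend to zero as $Z\to\infty$. By dominated convergence, the left side of (5.7) tends to $\int|\omega|^2$. Hence $\omega=0$. So $u$ is harmonic and tends to zero at infinity, which gives $u\equiv0$.

If $\omega=O(|x|^{-\beta})$ with $\beta>39/25$, the hypothesis holds for every $\gamma\in(\frac3{25},2\beta-3)$. This proves the last assertion of Theorem 2. ∎

## References

1. G. K. Batchelor, *On steady laminar flow with closed streamlines at large Reynolds number*, J. Fluid Mech. 1 (1956), 177–190.
2. H. Brezis, J.-M. Coron, *Multiple solutions of H-systems and Rellich's conjecture*, Comm. Pure Appl. Math. 37 (1984), 149–187.
3. B. Carrillo, X. Pan, Q. S. Zhang, *Decay and vanishing of some axially symmetric D-solutions of the Navier–Stokes equations*, J. Funct. Anal. 279 (2020); arXiv:1801.07420.
4. H. J. Choe, B. J. Jin, *Asymptotic properties of axis-symmetric D-solutions of the Navier–Stokes equations*, J. Math. Fluid Mech. 11 (2009), 208–232.
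5. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
6. D. Gilbarg, H. F. Weinberger, *Asymptotic properties of steady plane solutions of the Navier–Stokes equations with bounded Dirichlet integral*, Ann. Scuola Norm. Sup. Pisa (4) 5 (1978), 381–404.
7. J. Leray, *Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique*, J. Math. Pures Appl. 12 (1933), 1–82.
8. H. Kozono, Y. Terasawa, Y. Wakasugi, *A remark on Liouville-type theorems for the stationary Navier–Stokes equations in three space dimensions*, J. Funct. Anal. 272 (2017), 804–818.
9. M. Korobkov, K. Pileckas, R. Russo, *The Liouville theorem for the steady-state Navier–Stokes problem for axially symmetric 3D solutions in absence of swirl*, J. Math. Fluid Mech. 17 (2015), 287–293.
10. D. Llerena, *Euler–Reynolds limits and Liouville criteria for stationary Navier–Stokes solutions in $\mathbb R^3$*, arXiv:2612.14116.
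11. E. M. Stein, *Note on singular integrals*, Proc. Amer. Math. Soc. 8 (1957), 250–254.
12. V. Šverák, T.-P. Tsai, *On the spatial decay of 3-D steady-state Navier–Stokes flows*, Comm. Partial Differential Equations 25 (2000), 2107–2117.
13. W. Wang, *Remarks on Liouville type theorems for the 3D steady axially symmetric Navier–Stokes equations*, J. Differential Equations 266 (2019), 6507–6524.
14. W. Wang, G. Yang, *New decay estimates and Liouville type theorems for the 3D axisymmetric stationary Navier–Stokes equations*, arXiv:2608.06040.
15. S. Weng, *Decay properties of axially symmetric D-solutions to the steady Navier–Stokes equations*, J. Math. Fluid Mech. 20 (2018); arXiv:1511.00752.
16. W. Wu, *Beyond the $L^{9/5}$ vorticity criterion in the stationary Navier–Stokes Liouville problem*, arXiv:2608.22471.
17. N. Zhao, *A Liouville type theorem for axially symmetric D-solutions to steady Navier–Stokes equations*, Nonlinear Anal. 187 (2019), 247–258.
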